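\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title[Exact criteria for trimmed laws over rotations]{Exact criteria for trimmed laws of large numbers over irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a non-integrable function on the circle with a one-sided, regularly varying singularity, for example $x^{-\beta}$ with $\beta\geq 1$. For every irrational rotation and every trimming sequence, monotone or not, we decide whether the trimmed ergodic sums of $f$ obey a law of large numbers in measure, almost everywhere, or uniformly. The three laws hold exactly when certain explicit sequences, built from the continued fraction of the angle, respectively tend to zero, are summable, or vanish eventually. In particular we find all angles for which $\frac1x$ satisfies a lightly trimmed strong law. This settles, for rotations and these functions, a problem of Auer and Schindler.
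\end{abstract}

\maketitle

\part{Results}

\section{Introduction}

\subsection{Motivation}

Let $(X,T,\mu)$ be an ergodic probability preserving system, and let $f\geq 0$ be finite with $\int f\dd\mu=\infty$. By a theorem of Aaronson \cite{Aar77}, no normalisation makes the sums $\sum_{i=0}^{N-1}f\circ T^i$ converge almost everywhere to $1$. The classical remedy is to discard the largest terms. We write $S_N^k(f)(x)$ for the sum of $f(x),\dots,f(T^{N-1}x)$ with the $k$ largest terms removed. A \emph{trimming sequence} is a sequence of positive integers $k(N)=o(N)$, and the trimming is \emph{light} if $k(N)$ is constant. For $d_N>0$, the convergence
\begin{equation}\label{law}
\frac{S_N^{k(N)}(f)}{d_N}\to 1\qquad\text{as }N\to\infty
\end{equation}
can be asked to hold
\begin{center}
(W) in measure,\qquad (S) almost everywhere,\qquad (U) uniformly.
\end{center}
We say that the weak law (W), the strong law (S) or the uniform law (U) \emph{holds} if it holds for some choice of $d_N$.

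Auer and Schindler \cite{AS25} showed that (S) always holds for some trimming sequence. Their Problem B asks how small $k(N)$ can be, and what $d_N$ is. For rotations we solve it in the following sharper form.

\begin{problem}
Given $f$ and the rotation angle, describe all trimming sequences for which \emph{(W)}, \emph{(S)} or \emph{(U)} holds, and find $d_N$.
\end{problem}

\subsection{Background}

For independent random variables, light trimming was analysed by Mori \cite{Mor77}, and strong laws for heavier tails follow from the work of Haeusler and Mason \cite{HM87}. Dynamical versions are known for the Gauss map \cite{DV86}, for $\psi$-mixing processes \cite{AN03}, for systems with a spectral gap \cite{KS19} and, most recently, for exponentially mixing systems \cite{AL26}.

The closest earlier work is \cite{AS25}, which proves the following for the rotation by $\alpha$.
\begin{itemize}
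\item For $f(x)=\frac1x$, the untrimmed weak law holds if and only if $\alpha$ is of Roth type.
\item For $f(x)=\frac1x$ and $k(N)=1$, the strong law holds for almost every $\alpha$, and the uniform law holds for $\alpha$ of bounded type. There is an $\alpha$ of Roth type for which no light trimming gives a strong law with $d_N=N\log N$.
\item For $f(x)=x^{-\beta}$ with $\beta>1$ and \emph{monotone} $k(N)$, the three laws are equivalent to each other and to an explicit growth condition on $k(N)$.
\end{itemize}
Sums of $\frac1x$ along rotation orbits are also studied in number theory, see \cite{BHV20}. In that setting Borda \cite{Bor23} had obtained the uniform law for $k(N)=1$ and $\alpha$ of bounded type, with an error term. Kanigowski and Schindler \cite{KS25} study the influence of the maximal summand on such sums. To our knowledge, no necessary and sufficient condition was known for (S) or (U) when $f(x)=\frac1x$, even for $k(N)=1$, nor for any of the laws with a general trimming sequence.

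\section{Trimming for rotations}

\subsection{Background}

Let $\alpha=[a_1,a_2,\dots]$ be irrational, let $R(x)=x+\alpha$ on $\T=[0,1)$, and let $\lambda$ be Lebesgue measure. We write $\|\cdot\|$ for the distance to $\Z$. The convergents $p_n/q_n$ are indexed as in \cite{AS25}, so that $q_1=1$ and $q_{n+1}=a_nq_n+q_{n-1}$. Put
\[
Q_n=\frac1{|q_n\alpha-p_n|},\qquad r_n(N)=\dist(N,Q_n\Z).
\]
Recall that $q_{n+1}<Q_n<q_{n+1}+q_n$, that $q_{n+2}\geq 2q_n$, and that any $q_{n+1}$ consecutive points of an orbit are $1/Q_n$-separated. We call $N$ \emph{short at level $n$} if $q_n\leq N\leq Q_n/2$. In that case $r_n(N)=N<q_{n+1}$, so $N$ is short at no other level.

For $\beta\geq1$, let $\F_\beta$ be the class of $C^1$ functions $f:(0,1]\to(0,\infty)$ with
\[
f'<0,\qquad \lim_{y\to0}\frac{-yf'(y)}{f(y)}=\beta,\qquad \int_0^1f=\infty .
\]
We set $f(0)=0$, write $g$ for the inverse function of $f$, and put $I(y)=\int_y^1f$. The model case is $f(x)=x^{-\beta}$.

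\begin{remark}
Smoothness and monotonicity are only a normalisation. Let $h\geq 0$ be measurable, non-integrable, bounded outside every interval $(0,\eta)$, and regularly varying of index $-\beta$ at $0^+$. Then $h\sim f$ at $0^+$ for some $f\in\F_\beta$ \cite[Theorem 1.8.2]{BGT87}. For each $\eta>0$ we thus have $|h-f|\leq\eta f+O_\eta(1)$. Trimmed sums are monotone in the function, and $S_N^{k(N)}(f)/N\to\infty$ uniformly by equidistribution. Hence $h$ and $f$ satisfy the same laws.
\end{remark}

\subsection{General results}

Fix $f\in\F_\beta$ and a trimming sequence. The normalisation will be
\begin{equation}\label{DN}
D_N=N\,I(y_N),\qquad
y_N=\begin{cases}
\max\big(\frac{k(N)}N,\frac1{q_n}\big)&\text{if $\beta=1$ and $N$ is short at level $n$},\\[2pt]
\frac{k(N)}N&\text{otherwise}.
\end{cases}
\end{equation}
Note that $y_N\to0$ and $D_N/N\to\infty$. The next definition is only needed for large $n$.

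\begin{definition}\label{critdef}
Let $\eps\in(0,1)$, $q_n\leq N\leq Q_n/\eps$ and $0\leq j<q_n$. Put $k=k(N)$ and $B=\lceil (r_n(N)-j)/q_n\rceil$. The pair $(N,j)$ is \emph{$\eps$-critical at level $n$}, with \emph{weight} $w$, if
\begin{align*}
\text{for }\beta=1:\quad& B>k\ \text{ and }\ Q_n\int_{k/Q_n}^{B/Q_n}f>\eps D_N, && w=\frac{B-k}{Q_n}+g\Big(\frac{D_N}{B-k}\Big),\\
\text{for }\beta>1:\quad& r_n(N)>\eps q_nk, && w=\frac{r_n(N)}{Nq_n}.
\end{align*}
Let $w_{n,j}(\eps)$ be the largest weight of such a pair with given $n$ and $j$, or $0$ if there is none, and put
\[
P_n(\eps)=\sum_{j=0}^{q_n-1}w_{n,j}(\eps).
\]
\end{definition}

Roughly speaking, $P_n(\eps)$ is the measure of the set of points at which the approximation $p_n/q_n$ spoils \eqref{law}. Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha$ be irrational, let $f\in\F_\beta$ with $\beta\geq1$, and let $k(N)$ be any trimming sequence. If $\beta>1$ and $k(N)\not\to\infty$, none of the three laws holds. In all other cases:
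\begin{enumerate}[(I)]
\item the weak law holds if and only if $P_n(\eps)\to0$ for every $\eps\in(0,1)$;
\item the strong law holds if and only if $\sum_nP_n(\eps)<\infty$ for every $\eps\in(0,1)$;
\item the uniform law holds if and only if, for every $\eps\in(0,1)$, $P_n(\eps)=0$ for all large $n$.
\end{enumerate}
Whenever a law holds, $d_N\sim D_N$. If the series in \emph{(II)} diverges for some $\eps$, then for every choice of $d_N$ the convergence \eqref{law} fails at almost every point.
\end{theorem}

For general functions, trimming more terms can destroy a strong law \cite{AS25}. In our setting it cannot.

\begin{corollary}\label{more}
Let $f\in\F_\beta$. If one of the three laws holds for a trimming sequence $k$, then it holds for every trimming sequence $k'\geq k$.
\end{corollary}

\subsection{The function $\frac1x$ and other functions of index $1$}

For light trimming the criterion takes a simple form.

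\begin{theorem}\label{light}
Let $f(x)=\frac1x$ and $k(N)=K\geq1$.
\begin{enumerate}[(I)]
\item The weak law holds if and only if $\log a_n=o(\log q_n)$.
\item The strong law holds if and only if
\begin{equation}\label{series}
\sum_{n\,:\,a_n>\eps\log q_n}\frac{\log\big(2+a_n/\log q_n\big)}{\log q_n}<\infty\qquad\text{for every }\eps>0 .
\end{equation}
\item The uniform law holds if and only if $a_n=o(\log q_n)$.
\end{enumerate}
In each case $d_N\sim N\log N$.
\end{theorem}

Part (I) is the Roth condition of \cite{AS25}, while (II) and (III) are new. For example, the uniform law holds for $\alpha=e-2$. If $a_n=\lceil n^s\rceil$, then the uniform law holds for $s\leq1$ and the strong law fails for $s>1$.

None of these conditions involves $K$. This is a general phenomenon.

\begin{theorem}\label{lightgen}
Let $f\in\F_1$ and $k(N)=K\geq1$. Then Theorem \ref{main} holds with $P_n(\eps)$ replaced by
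\[
\pi_n(\eps)=\sup\big\{t\in(0,1]\;:\;I(1/Q_n)-I(t/q_n)>\eps\, t\,I(1/q_n)\big\},\qquad \sup\emptyset=0 .
\]
In particular, a law that holds for some $K$ holds for $K=1$.
\end{theorem}

\begin{corollary}\label{gamma}
Let $f(x)=x^{-1}\exp\big((\log\frac ex)^\gamma\big)$ with $0\leq\gamma<1$. If $\gamma<\frac12$, then for almost every $\alpha$ the strong law holds with $k(N)=1$. If $\gamma\geq\frac12$, then for almost every $\alpha$ no light trimming gives a strong law.
\end{corollary}

By Theorem \ref{light}, light trimming gives a uniform law for $\frac1x$ only on a null set of angles. The next result says how much trimming a typical angle needs.

\begin{theorem}\label{typical}
Let $f(x)=\frac1x$ and let $k(N)$ be a non-decreasing trimming sequence. The uniform law holds for almost every $\alpha$ if
\[
\sum_{N\geq2}\frac1{k(N)\,N\log N}
\]
converges, and for almost no $\alpha$ if it diverges.
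\end{theorem}

\begin{remark}\label{normrem}
For $f(x)=\frac1x$ the normalisation need not be $N\log(N/k(N))$. If $a_n\geq q_n^2$ infinitely often, there is a trimming sequence satisfying the strong law for which $k(N)=1$ and $D_N=\frac12N\log N$ for infinitely many $N$.
\end{remark}

\subsection{The function $x^{-\beta}$ and other functions of index $\beta>1$}

Here $D_N\sim\frac1{\beta-1}k(N)f(k(N)/N)$, and Definition \ref{critdef} reduces to
\[
P_n(\eps)=\max\Big\{\frac{r_n(N)}N\;:\;q_n\leq N\leq\frac{Q_n}\eps,\ \ r_n(N)>\eps q_nk(N)\Big\},\qquad\max\emptyset=0 .
\]
Thus the admissible trimming sequences depend neither on $f$ nor on $\beta$.

\begin{theorem}\label{beta}
Let $f\in\F_\beta$ with $\beta>1$.
\begin{enumerate}[(i)]
\item If $k$ is non-decreasing, each of the three laws holds if and only if $k(N)\to\infty$ and $q_nk(N)/N\to\infty$ as $N\to\infty$ through short integers, $n$ being the level of $N$.
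\item If $\alpha$ is of bounded type, each of the three laws is equivalent to $k(N)\to\infty$.
\item If $\alpha$ is not of bounded type, there is a trimming sequence for which \emph{(W)} holds and \emph{(S)} fails, and another for which \emph{(S)} holds and \emph{(U)} fails.
\end{enumerate}
\end{theorem}

For $f(x)=x^{-\beta}$, part (i) is a reformulation of the theorem in \cite{AS25}. Part (iii) shows that the equivalence of the three laws proved there does not survive without monotonicity.

\subsection{Comparison of results to literature}

The table lists what was known for rotations and what is proved here.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
&\cite{AS25}&this paper\\ \hline
$\frac1x$, light trimming, (S)&almost every $\alpha$&if and only if \eqref{series}\\ \hline
$\frac1x$, light trimming, (U)&bounded type&if and only if $a_n=o(\log q_n)$\\ \hline
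$\frac1x$, general $k(N)$&no criterion&criteria for all three laws\\ \hline
$x^{-\beta}$, $\beta>1$&criterion for monotone $k(N)$&criteria for all $k(N)$\\ \hline
other $f\in\F_\beta$&no criterion&criteria for all $k(N)$
\end{tabular}
\end{center}

For $\frac1x$, one trimmed term suffices both for independent variables and for almost every rotation. Corollary \ref{gamma} shows that this agreement is limited. For independent variables with the distribution considered there, $K$ trimmed terms suffice as soon as $(K+1)(1-\gamma)>1$, see \cite{Mor77,AN03}. Over a rotation the large values arrive in clusters, and increasing $K$ does not help. We do not treat two-sided singularities.

Several ingredients of the proofs come from earlier work. Grouping the orbit into clusters, and disproving a law by means of two sets on which the sums differ, are ideas from \cite{AS25}. Writing the sum as an integral of a counting function is standard, and is the starting point of \cite{Bor23}. The divergence half of (II) uses a theorem of Fuchs and Kim \cite{FK16}. What we add is a description, sharp up to constants, of the set where the trimmed sum deviates from $D_N$.

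\part{Proofs}

\section{General trimmed laws}\label{gensec}

When $n$, $N$ and $j$ are understood, we write $q=q_n$, $Q=Q_n$, $r=r_n(N)$, $k=k(N)$ and $S=S_N^{k(N)}(f)$. Constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on $f$ and $\eps$ unless stated otherwise. Terms $o(\cdot)$ refer to $N\to\infty$ and are uniform in $x$ and $j$. We use freely the following standard facts on regular variation \cite[\S1.5]{BGT87}, in which $c>0$ is fixed:
\begin{equation}\label{rv}
f(cy)\asymp f(y),\qquad g(ct)\asymp g(t),\qquad -f'(y)\asymp\frac{f(y)}y,\qquad\lim_{y\to0}\frac{yf(y)}{I(y)}=\beta-1 .
\end{equation}

\begin{lemma}\label{weights}
Let $n$ be large and let $(N,j)$ be $\eps$-critical at level $n$ with weight $w$. Then $\eps^2/Q\leq w\leq1/q$, and for $j'<j$ the pair $(N,j')$ is $\eps$-critical with weight at least $w$. If $\beta=1$ and $G=g(D_N/(B-k))$, then moreover
\[
y_N\leq \frac1q,\qquad \frac kQ\ll G\leq g\big(qI(1/q)\big)=o\Big(\frac1q\Big),\qquad \frac BQ\ll w .
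\]
\end{lemma}

\begin{proof}
The monotonicity in $j$ is clear. For $\beta>1$ we have $1/q\geq w>\eps k/N\geq\eps^2/Q$.

Let $\beta=1$. Both $k$ and $B-k$ are at most $B-1<r/q$, and $r\leq\min(N,Q/2)$. Since $N\geq q_n$ can only be short at a level $n'\geq n$, we get $y_N\leq1/q$. Hence $D_N/(B-k)\geq qI(1/q)$. By \eqref{rv}, $f(\eta/q)=o(qI(1/q))$ for each $\eta>0$, so $g(qI(1/q))=o(1/q)$. It follows that $1/Q\leq w\leq1/(2q)+o(1/q)$. Finally, criticality gives $(B-k)f(k/Q)>\eps D_N$. Thus $k/Q\ll G$, and so $B/Q\ll w$.
\end{proof}

Theorem \ref{main} rests on the following three statements, which are proved in \S\ref{rotsec}. In the two propositions we assume $k(N)\to\infty$ if $\beta>1$.

\begin{proposition}\label{approx}
For every $\eta>0$ there are $\eps\in(0,1)$ and $A\geq1$ with the following property. If $N$ is large and $|S(x)-D_N|>\eta D_N$, then $\|x+j\alpha\|\leq Aw$ for some pair $(N,j)$ that is $\eps$-critical at some level $n$ with weight $w$. For each $N$, at most two levels $n$ are needed.
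\end{proposition}

\begin{proposition}\label{osc}
For every $\eps\in(0,1)$ there are $c\in(0,1)$ and $A\geq1$ with the following property. If $n$ is large and $(N,j)$ is $\eps$-critical at level $n$ with weight $w$, then there are measurable sets $U^\pm\subset\{x:\|x+j\alpha\|\leq Aw\}$ with $\lambda(U^\pm)\geq cw$ and
\begin{equation}\label{ratio}
\inf_{U^+}S\geq(1+c)\sup_{U^-}S .
\end{equation}
\end{proposition}

\begin{lemma}\label{bounded}
If $\beta>1$ and $k(N)\not\to\infty$, the weak law fails.
\end{lemma}

Whatever $d_N$ is, \eqref{ratio} forces one of the sets $U^\pm$ to lie in
\[
\mathcal B_N=\{x:|S(x)/d_N-1|\geq c/4\}.
\]
We also need two results from metric number theory.

\begin{theorem}[{Fuchs and Kim \cite[Theorem 1.2]{FK16}}]\label{FK}
Let $\psi$ be a positive non-increasing sequence. For almost every $x$ there are infinitely many $j$ with $\|x+j\alpha\|<\psi(j)$ if and only if
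\[
\sum_l\sum_{q_l\leq j<q_{l+1}}\min\big(\psi(j),\|q_l\alpha\|\big)=\infty .
\]
\end{theorem}

\begin{lemma}[{Cassels \cite[Lemma 9]{Cas50}}]\label{cassels}
Let $J_i$ be arcs with lengths tending to $0$, and let $U_i\subset J_i$ be measurable with $\lambda(U_i)\geq c\lambda(J_i)$ for a fixed $c>0$. Then $\lambda(\limsup U_i)=\lambda(\limsup J_i)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Both (S) and (U) imply (W). By Lemma \ref{bounded} we may therefore assume $k(N)\to\infty$ when $\beta>1$.

(i) \emph{Sufficiency.} Given $\eta$, take $\eps$ and $A$ from Proposition \ref{approx}. Let $E_n$ be the union of the arcs $\|x+j\alpha\|\leq Aw_{n,j}(\eps)$ over those $j$ with $w_{n,j}(\eps)>0$. Then $\lambda(E_n)\leq2AP_n(\eps)$, and $E_n$ is empty if $P_n(\eps)=0$. The set $\{|S-D_N|>\eta D_N\}$ is covered by at most two sets $E_n$. Their levels satisfy $Q_n\geq\eps N$, so they tend to infinity with $N$. The three conditions now give the three laws with $d_N=D_N$, using the Borel--Cantelli lemma for (II).

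(ii) \emph{Necessity in} (III). Fix any $d_N$ and $\eps$, and write $w_{n,j}=w_{n,j}(\eps)$. If $P_n(\eps)>0$ infinitely often, then $\mathcal B_N\neq\emptyset$ infinitely often, so convergence is not uniform.

(iii) \emph{Necessity in} (I). Suppose that $P_n(\eps)\geq p>0$ for infinitely many $n$. For such $n$ put $j_0=\lfloor pq/2\rfloor$. By Lemma \ref{weights}, $p\leq j_0/q+qw_{n,j_0}$, so $w_{n,j_0}\geq p/(2q)$. Let $N$ realise $w_{n,j_0}$. Then $(N,j)$ is critical for all $j\leq j_0$, with weight between $p/(2q)$ and $1/q$. The points $-j\alpha$ with $j<q$ are $1/(2q)$-separated, so the arcs in Proposition \ref{osc} have bounded overlap. Hence $\lambda(\mathcal B_N)\gg p^2$, and (W) fails.

If any law holds with $d_N$, it follows from this step and (i) that (W) holds both with $d_N$ and with $D_N$. So $d_N\sim D_N$.

(iv) \emph{Necessity in} (II). Suppose that $\sum_nP_n(\eps)=\infty$. Discard finitely many levels, set $w_{n,j}=0$ for $j\geq q_n$, and put $\psi(j)=\max_nw_{n,j}$. By Lemma \ref{weights} the maximum exists and $\psi$ is non-increasing. If $m$ is the first level with $w_{m,j}>0$, then
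\[
\sum_{n>m}w_{n,j}\leq\sum_{n>m}\frac1{q_n}\leq\frac8{Q_m}\leq\frac8{\eps^2}\,w_{m,j}.
\]
Thus $\sum_nw_{n,j}\ll\psi(j)$, and $\sum_j\psi(j)=\infty$. In particular $\psi$ is positive. For $q_l\leq j<q_{l+1}$ we have $\psi(j)\leq1/q_{l+1}\leq2\|q_l\alpha\|$, so the series in Theorem \ref{FK} diverges. Therefore almost every $x$ lies in the arc $\|x+j\alpha\|\leq Aw_{n,j}$ for infinitely many $(n,j)$ with $w_{n,j}>0$.

By Proposition \ref{osc}, a fixed proportion of each such arc lies in $\mathcal B_N$ for some $N\geq q_n$. By Lemma \ref{cassels}, almost every $x$ lies in infinitely many $\mathcal B_N$.
\end{proof}

\section{Irrational rotations on $\T$}\label{rotsec}

\subsection{Background}

For $0<y<1$ let $C(y)=C_x(y)$ be the number of $0\leq i<N$ with $R^i(x)\in(0,y]$. Let $\dd\nu=-f'(y)\dd y$. Since $f(z)=f(1)+\nu([z,1])$, we have
\begin{equation}\label{layer}
S(x)=\Phi(C_x)+O(N),\qquad\text{where}\quad\Phi(h)=\int_0^1(h(y)-k)_+\dd\nu(y).
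\end{equation}
The error term is $o(D_N)$.

Fix a level $n$ with $q\leq N$, and put
\[
\tau=\frac NQ,\qquad\theta=\tau-\lfloor\tau\rfloor\in(0,1),\qquad\ell=\frac{\|\tau\|}q=\frac r{qQ}.
\]
Write $\alpha=\frac pq+\frac\sigma{qQ}$ with $\sigma=\pm1$. The lift of the orbit to $\R$ consists of the points
\[
x+i\alpha+l=x+\frac mq+\frac{\sigma i}{qQ},\qquad m=ip+lq,\quad 0\leq i<N,\quad l\in\Z .
\]
For fixed $m$, the index $i$ runs through one residue class $j$ modulo $q$, where $0\leq j<q$. We call the resulting set a \emph{cluster of index $j$}. It has $\lceil(N-j)/q\rceil$ points, and one of its ends is a lift of $x+j\alpha$. It is the intersection of an infinite progression of difference $1/Q$ with the segment
\[
J_m=x+\frac mq+\sigma\Big[0,\frac\tau q\Big).
\]
We compare $C$ with the continuous counting function
\[
M(y)=M_x(y)=Q\int_0^y\rho,\qquad\rho=\sum_{m\in\Z}1_{J_m}.
\]
The function $\rho$ has period $1/q$ and mean $\tau$. It equals $\lfloor\tau\rfloor+1$ on \emph{high} intervals of length $\theta/q$, and $\lfloor\tau\rfloor$ on \emph{low} intervals of length $(1-\theta)/q$. Each of these intervals has an endpoint in $x+\frac1q\Z$, and the shorter ones have length $\ell$.

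\begin{lemma}\label{count}
For $0<y<1$ the following hold.
\begin{enumerate}[(a)]
\item $|C(y)-M(y)|\leq qy+\tau+1$.
\item $|M(y)-Ny|\leq Q\min(y,\ell)=\min(Qy,r/q)$.
\item If $\tau\leq1/\eps$ and $\|x+j\alpha\|\geq\frac{2r}{\eps Nq}+\frac1Q$ for all $0\leq j<q$, then $|M(y)-Ny|\leq\eps Ny$.
\item For each $0\leq j<q$ there are points $x^+$ and $x^-$ within $\ell+1/Q$ of $-j\alpha$ for which $0$ is the left endpoint of a high interval and of a low interval, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $qy+\tau+1$ segments meet $(0,y]$, and each contributes an error of at most $1$. This gives (a). Next, $M(y)-Ny=Q\int_0^y(\rho-\tau)$. Here $|\rho-\tau|\leq1$, and the integral of $\rho-\tau$ over any interval is at most $\theta(1-\theta)/q\leq\ell$ in modulus. This gives (b). Part (d) follows from $|j\alpha-jp/q|<1/Q$.

For (c) put $s=r/(\eps Nq)$, so that $s\geq\ell$. The hypothesis gives $\dist(x,\frac1q\Z)\geq2s$. Hence $2s\leq1/(2q)$, which implies $r\leq\eps N$. Also $(0,s)$ lies in one of the longer intervals, on which $|\rho-\tau|=r/Q$. So for $y\leq s$ we get $|M(y)-Ny|=ry\leq\eps Ny$. For $y>s$, use (b) and $r/q=\eps Ns$.
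\end{proof}

If $N$ is short at level $n$, the segments $J_m$ have length at most $1/(2q)$ and are separated by gaps of length at least $1/(2q)$. With $b=N/q$, each cluster has between $b/2$ and $2b$ points. So for every arc $J$ of length $y<1$,
\begin{equation}\label{shortcount}
\tfrac b2(qy-2)\leq\#\{0\leq i<N:R^i(x)\in J\}\leq2b(qy+2).
\end{equation}
If $N$ is short at no level, then $Q_n/2<N<q_{n+1}$ for some $n$, and the $N$ orbit points are $1/(2N)$-separated.

\subsection{The function $\frac1x$ and other functions of index $1$}\label{onesec}

In this subsection $\beta=1$. Put
\[
\Lambda=I(y_N)=\frac{D_N}N,\qquad e_N=\frac1\Lambda\,\sup_{y_N\leq y\leq1}yf(y).
\]
By \eqref{rv} and $\Lambda\to\infty$ we have $e_N\to0$. For each fixed $c>0$ and $cy_N\leq y<y'\leq1$,
\begin{equation}\label{slow}
yf(y)\ll e_N\Lambda,\qquad\int_y^{y'}f\ll e_N\Lambda\log\frac{y'}y,\qquad\int_y^{y'}t\dd\nu(t)=\int_y^{y'}f+o(\Lambda).
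\end{equation}

We split $S$ into a far part and the contribution of a single cluster. Let
\[
F(x)=\int_{y_N}^1C_x(y)\dd\nu(y).
\]
If $N$ is short at level $n$, at most one cluster of that level meets $(0,1/(4q)]$. If there is one, let $Z(x)$ be the sum of $f$ over its positive points, the $k$ smallest of these points being omitted. In all other cases let $Z(x)=0$.

\begin{lemma}\label{split}
We have $S=F+Z+o(D_N)$.
\end{lemma}

\begin{proof}
We use \eqref{layer}. On $[y_N,1]$, replacing $(C-k)_+$ by $C$ costs at most $kf(y_N)\leq Ny_Nf(y_N)=o(D_N)$. It remains to treat $(0,y_N)$.

If $N$ is short at no level, then $C(y)\leq2Ny+1$. So $(C-k)_+$ is at most $2Ny$ and vanishes for $y<y_N/2$. Its integral over $(0,y_N)$ is $o(D_N)$ by \eqref{slow}.

Let $N$ be short at level $n$. For $y\geq1/(4q)$, \eqref{shortcount} gives $C(y)\leq18Ny$. So on $[1/(4q),y_N]$ the integrand vanishes unless $y\geq y_N/18$, and this range contributes $o(D_N)$. If $k\geq b$, then no cluster has more than $k$ points, so $Z$ and the integral over $(0,1/(4q)]$ both vanish. If $k<b$, then $y_N=1/q$, and that integral differs from $Z$ by at most $2bf(1/(4q))=o(D_N)$.
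\end{proof}

\begin{lemma}\label{far}
For large $N$ we have $F\leq4D_N$ everywhere. Moreover, for each $\eps\in(0,1)$ there is an $A$ such that for each large $N$ there is a level $m$ with the following property. If $|F(x)-D_N|>3\eps D_N$, then $\|x+j\alpha\|\leq Aw$ for some pair $(N,j)$ that is $\eps$-critical at level $m$ with weight $w$.
\end{lemma}

\begin{proof}
Put $\omega=\min(e_N^{-1/2},\sqrt N)$ and choose $m$ with $q_m\leq N/\omega<q_{m+1}$. We work at level $m$, so that $\tau<\omega$. Since $y_N\geq1/N$, we have $f(y_N)\leq e_ND_N$, and
\[
\int_{y_N}^1(qy+\tau+1)\dd\nu\ll\frac{D_N}\omega+\omega e_ND_N=o(D_N).
\]
By Lemma \ref{count}(a) and \eqref{slow},
\begin{equation}\label{Delta}
F=D_N+\Delta+o(D_N),\qquad\Delta=\int_{y_N}^1(M(y)-Ny)\dd\nu(y).
\end{equation}

If $\tau\leq1/2$, then $N$ is short at level $m$ and $y_N\geq1/q$. Lemma \ref{count}(b) gives $|\Delta|\leq(N/q)f(y_N)=o(D_N)$.

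If $\tau>1/2$, the same lemma gives $|\Delta|\leq(1+o(1))D_N/\tau$. This proves $F\leq4D_N$, and it settles the case $\tau>1/\eps$.

There remains the case $1/2<\tau\leq1/\eps$. Here Lemma \ref{count}(b) gives
\[
|\Delta|\leq Q\big(I(y_N)-I(\ell)\big)_++o(D_N).
\]
So we may assume $Q\int_{y_N}^\ell f>2\eps D_N$. By \eqref{slow} this forces $\ell/y_N\to\infty$. As $k/Q\leq y_N/\eps$, also $Q\ell/k\to\infty$. For every $j$ we have $B=Q\ell+O(1)$. Hence $B>k$ and, by \eqref{slow},
\[
Q\int_{k/Q}^{B/Q}f\geq Q\int_{y_N/\eps}^{\ell/2}f>\eps D_N .
\]
Thus $(N,j)$ is $\eps$-critical for every $j$, with weight $w\geq\ell/2\geq r/(4Nq)$ and $w\geq1/Q$. Take $A=8/\eps+1$. If $\|x+j\alpha\|>Aw$ for all $j$, then Lemma \ref{count}(c) applies and gives $|\Delta|\leq(\eps+o(1))D_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx} for $\beta=1$]
Let $A_0\geq1$, depending only on $f$, satisfy $f(y)\leq A_0f(2y)$ for $y\leq1/2$. Suppose that $Z(x)>A_0\eps D_N$. Then $N$ is short at some level $n$, and $Z$ comes from a cluster of some index $j$ with $B>k$ points. Let $v/Q$ be its leftmost point and put $u=\max(v,0)$. Its $(l+1)$-st positive point is at least $(u+l)/Q$. Therefore
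\[
Z(x)\leq\sum_{l=k}^{B-1}f\Big(\frac{u+l}Q\Big)\leq\min\bigg(A_0Q\int_{k/Q}^{B/Q}f,\ \ (B-k)f\Big(\frac{u+k}Q\Big)\bigg).
\]
The first bound shows that $(N,j)$ is $\eps$-critical. The second gives $u/Q\leq g(\eps D_N/(B-k))\ll w$. Since the cluster has a positive point, $\|x+j\alpha\|\leq(u+B)/Q$, which is $O(w)$ by Lemma \ref{weights}.

Together with Lemmas \ref{split} and \ref{far}, this proves the proposition for any $\eps\in(0,1)$ with $(A_0+4)\eps\leq\eta$.
\end{proof}

\begin{lemma}\label{long}
Let $(N,j)$ be $\eps$-critical at level $n$, with $N>Q/2$. Then, as $n\to\infty$,
\[
y_N\leq\frac{2k}Q,\qquad\frac Bk\to\infty,\qquad B\sim Q\ell,\qquad w\asymp\ell,\qquad Q\int_{y_N}^\ell f\geq\frac\eps2D_N .
\]
\end{lemma}

\begin{proof}
We have $k/N<2k/Q$. If $N$ is short at a level $n'$, then $n'>n$ and $1/q_{n'}<2/Q$. So $y_N\leq2k/Q$. Now criticality and \eqref{slow} give $B/k\to\infty$, and hence $B\sim r/q=Q\ell$. By \eqref{slow} again,
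\[
\int_{k/Q}^{B/Q}f\leq\int_{y_N}^\ell f+o(\Lambda),
\]
which gives the last claim. Finally $(B-k)f(\ell)\ll Q\ell f(\ell)=o(D_N)$. So $g(D_N/(B-k))\leq\ell$, and $w\asymp\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc} for $\beta=1$]
We find sets $U^\pm$ of measure $\gg w$, lying within $O(w)$ of $-j\alpha$, such that
\[
Z=o(D_N)\ \text{ on }U^-,\qquad \inf_{U^+}(F+Z)-\sup_{U^-}F\gg D_N .
\]
Since $F\leq4D_N$, Lemma \ref{split} then gives \eqref{ratio}.

(i) \emph{Suppose that $N\leq Q/2$.} Then $y_N=1/q$. We describe $x$ by the position of a cluster $\Gamma$ of index $j$, which has $B$ points. We use Lemma \ref{weights} and its notation $G$.

Let $U^-$ be the set of $x$ for which the rightmost point of $\Gamma$ lies in $(-w/4,0)$. As $w\leq1/q$, no cluster then meets $(0,1/(4q)]$, so $Z=0$ on $U^-$.

If $G\geq(B-k)/Q$, let $U^+$ be the set of $x$ for which the leftmost point of $\Gamma$ lies in $(0,G)$. It has measure at least $w/2$. As $G=o(1/q)$, the cluster $\Gamma$ meets $(0,1/(4q)]$. All its points are positive and $O(G)$, so $Z\gg(B-k)f(G)=D_N$.

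If $G<(B-k)/Q$, put $h=\lceil(B-k)/2\rceil$. Let $U^+$ be the set of $x$ for which the leftmost point of $\Gamma$ lies in $((1-h)/Q,1/Q)$. It has measure at least $w/4$. The number $B'$ of positive points of $\Gamma$ is at least $B-h+1\geq(B+k)/2$. The $l$-th of them is at most $l/Q$, and $1/Q=o(1/q)$. Since $f$ is decreasing,
\[
Z\geq\sum_{l=k+1}^{B'}f\Big(\frac lQ\Big)\gg Q\int_{k/Q}^{B'/Q}f\geq\frac Q2\int_{k/Q}^{B/Q}f\gg D_N .
\]

In both cases $U^\pm$ lie within $O(w+B/Q)=O(w)$ of $-j\alpha$. In particular they are within $O(1/q)$ of each other. By \eqref{shortcount}, moving $x$ by $O(1/q)$ changes $C(y)$ by $O(b)$. So it changes $F$ by $O(bf(1/q))=o(D_N)$, and this case is complete.

(ii) \emph{Suppose that $N>Q/2$.} We use Lemma \ref{long}. As $r/q\sim B\to\infty$ and $r\leq N$, we have $q=o(N)$. Since also $\tau\leq1/\eps$, formula \eqref{Delta} holds at level $n$.

Take $x^\pm$ from Lemma \ref{count}(d) and let $V^\pm=(x^\pm-\ell/2,x^\pm)$. For $x\in V^+$ the interval $(0,\ell/2)$ lies in a high interval, and for $x\in V^-$ it lies in a low one. So for $y\leq\ell/2$,
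\[
M(y)-Ny=(1-\theta)Qy\ \text{ on }V^+,\qquad M(y)-Ny=-\theta Qy\ \text{ on }V^-.
\]
The range $y>\ell/2$ contributes at most $Q\ell f(\ell/2)=o(D_N)$ to $\Delta$. Hence
\[
\inf_{V^+}F-\sup_{V^-}F=Q\int_{y_N}^\ell f+o(D_N)\gg D_N .
\]

Put $U^+=V^+$. Let $U^-$ be the set of $x\in V^-$ for which $C_x(\gamma/N)=0$, where $\gamma\in(0,1)$ is a small constant. By Lemma \ref{count}(a),(b), an arc of length $\ell/2+\gamma/N$ contains $O(N\ell+1)=O(N\ell)$ of the points $-i\alpha$ with $i<N$. So $\lambda(V^-\setminus U^-)\ll\gamma\ell$, and we fix $\gamma$ so that $\lambda(U^-)\geq\ell/4$.

Finally let $x\in U^-$ with $Z(x)\neq0$. Then $N$ is short at a level $n'>n$, and $k<N/q_{n'}\leq2/\eps$. So the clusters of level $n'$ have $O(1)$ points, and $y_N=1/q_{n'}\ll1/N$. By \eqref{slow}, $Z(x)\ll f(\gamma/N)=o(D_N)$.
\end{proof}

\subsection{The function $x^{-\beta}$ and other functions of index $\beta>1$}

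In this subsection $\beta>1$, so $D_N\asymp kf(k/N)$ by \eqref{rv}.

\begin{lemma}\label{stab}
We have $\Phi(Ny)=D_N+O(N)$. Suppose that $h(y)\leq3Ny$ and $|\tilde h(y)-h(y)|\leq\eta(k+Ny)$ on $(0,1)$, where $\eta\leq1/4$. Then $|\Phi(\tilde h)-\Phi(h)|\ll\eta D_N$, with a constant depending only on $f$.
\end{lemma}

\begin{proof}
The first claim is an integration by parts. For the second, note that $h$ and $\tilde h$ are at most $k$ when $y\leq k/(8N)$, and that $\int_{k/(8N)}^1(k+Ny)\dd\nu\ll D_N$ by \eqref{rv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx} for $\beta>1$]
Let $\eps\leq1/8$, and choose $n$ with $q_n\leq N/\sqrt k<q_{n+1}$. Then $\tau<\sqrt k$, and Lemma \ref{count}(a) gives
\[
|C(y)-M(y)|\leq\frac{Ny+2k}{\sqrt k}=o(k+Ny).
\]
If $\tau>1/\eps$ or $r\leq\eps qk$, then $|M(y)-Ny|\leq\eps(k+Ny)$ by Lemma \ref{count}(b). Otherwise every pair $(N,j)$ is $\eps$-critical, with weight $w=r/(Nq)\geq\eps^2/Q$. By Lemma \ref{count}(c), the same bound then holds unless $\|x+j\alpha\|\leq3\eps^{-2}w$ for some $j$.

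Whenever this bound holds, \eqref{layer} and Lemma \ref{stab} give $|S(x)-D_N|\ll\eps D_N$ for large $N$, with a constant depending only on $f$. It remains to choose $\eps$ small in terms of $\eta$.
\end{proof}

The next lemma produces oscillation by moving $0$ inside a gap of the orbit.

\begin{lemma}\label{gap}
Let $A,b\geq1$, and let $s>0$ be small in terms of $A$. Suppose that the first $N$ points of the orbit of $x_0$ are, in increasing order, $0=z_1<\dots<z_N\leq1-4s$. Suppose also that
\[
\#\{l:z_l\leq y\}\leq Ab(1+y/s)\ \text{ for all }y\geq0,\qquad\#\{l:z_l\leq As\}\geq k+b .
\]
Then $U^+=x_0+(s,2s)$ and $U^-=x_0+(3s,4s)$ satisfy \eqref{ratio}, with $c>0$ depending only on $A$ and $f$.
\end{lemma}

\begin{proof}
For $0<t<4s$ we have $S(x_0+t)=\varphi(t):=\sum_{l>k}f(z_l+t)$, which decreases in $t$. By the first counting hypothesis and \eqref{rv},
\[
\varphi(3s)\leq\int_{3s}^1Ab\Big(1+\frac ys\Big)\dd\nu(y)+Nf(1)\ll bf(s).
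\]
By the second,
\[
\varphi(2s)-\varphi(3s)\geq b\min_{0\leq z\leq As}\big(f(z+2s)-f(z+3s)\big)\gg bf(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc} for $\beta>1$]
(i) \emph{Suppose that $N\leq Q/2$.} Then $w=1/q$ and $k<b/\eps$, where $b=N/q$. Choose $x_0$ so that the leftmost point of a cluster of index $j$ is $0$. Then $\|x_0+j\alpha\|\leq1/(2q)$. By \eqref{shortcount}, Lemma \ref{gap} applies with $s=1/(8q)$ and $A=32+16/\eps$. This case does not use $k(N)\to\infty$.

(ii) \emph{Suppose that $N>Q/2$.} Now $1/2<\tau\leq1/\eps$, so $\ell=\tau w\asymp w$. From $N\geq r>\eps qk$ and Lemma \ref{count} we get $M(y)\leq3Ny$ and $|C(y)-M(y)|=o(k+Ny)$. By Lemma \ref{stab},
\begin{equation}\label{model}
S(x)=\Phi(M_x)+o(D_N).
\end{equation}

Take $x^\pm$ from Lemma \ref{count}(d) and write $M_{x^\pm}(y)=Ny\pm H^\pm(y)$. Each $H^\pm$ is a non-negative tent function of period $1/q>\eps k/N$. It vanishes at $0$ and has height $Q\theta(1-\theta)/q\geq r/(2q)>\eps k/2$. One of the two, which we call $H$, has its first peak at $\ell\leq1/(2q)$ and rises to it with slope at least $Q/2\geq\eps N/2$.

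We claim that $H\geq\eps k/4$ on a subset of $[2k/N,14k/N]$ of measure at least $\eps k/(2N)$. If $1/q\geq6k/N$, then the interval $[2k/N,3k/N]$ lies in the first half period and is such a subset. Otherwise $[2k/N,14k/N]$ contains a full period, and on half of that period $H$ is at least half its height. This proves the claim.

We have $M_{x^+}\geq M_{x^-}$ everywhere, and for $y\geq2k/N$,
\[
(M_{x^+}(y)-k)_+-(M_{x^-}(y)-k)_+\geq\min(H(y),k).
\]
By the claim and \eqref{rv}, there is a $c_1>0$ with
\[
\Phi(M_{x^+})-\Phi(M_{x^-})\geq c_1D_N,\qquad\text{while}\qquad\Phi(M_{x^-})\leq\Phi(Ny)\leq D_N .
\]

Let $U^\pm=(x^\pm-\gamma\ell,x^\pm)$, where $\gamma\leq1/16$ is a small constant. These arcs lie within $O(w)$ of $-j\alpha$. For $0<s<\gamma\ell$ we have $M_{x^\pm-s}(y)=M_{x^\pm}(y+s)-M_{x^\pm}(s)$. This equals $M_{x^\pm}(y)$ when $y\leq\ell/2$, and it always differs from $M_{x^\pm}(y)$ by at most $Qs$. Hence
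\[
|M_{x^\pm-s}(y)-M_{x^\pm}(y)|\leq2\gamma Qy\leq4\gamma Ny .
\]
For $\gamma$ small in terms of $c_1$, Lemma \ref{stab} and \eqref{model} give \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bounded}]
Let $k(N)\leq K$ for infinitely many $N$, and consider a large such $N$. We show that $\lambda(\mathcal B_N)\gg1$, with $c$ and the implied constant depending only on $K$ and $f$.

If $N$ is short at level $n$, then all pairs $(N,j)$ are $1/(2K)$-critical with weight $1/q$. Case (i) of the previous proof gives, for each $j$, a subset of $\mathcal B_N$ of measure $1/(8q)$ within $1/q$ of $-j\alpha$. These subsets have bounded overlap, so $\lambda(\mathcal B_N)\gg1$.

If $N$ is short at no level, the points $i\alpha$ with $0\leq i<N$ are $1/(2N)$-separated. The arcs from each of them to its $K$-th neighbour on the right have total length $K$. So for at least $N/2$ values of $i$ this arc has length at most $2K/N$. For these $i$, Lemma \ref{gap} applies with $x_0=-i\alpha$, $b=1$, $s=1/(8N)$ and $A=16K$. The resulting arcs are disjoint, so $\lambda(\mathcal B_N)\geq1/16$.
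\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Consequences of the criterion}

\begin{proof}[Proof of Corollary \ref{more}]
We show that a pair which is $\eps$-critical for $k'$, with weight $w'$, is $\eps'$-critical for $k$ with weight $\gg w'$, where $\eps'$ depends only on $\eps$ and $f$. Theorem \ref{main} then gives the claim. Primes on $y_N$ and $D_N$ refer to $k'$.

For $\beta>1$ this is clear. It is also clear for $\beta=1$ and $N\leq Q/2$, since then $D_N=D_N'=NI(1/q)$. Let $\beta=1$ and $N>Q/2$. By Lemma \ref{long}, $\eps k/Q\leq y_N\leq y_N'\leq2k'/Q$. So \eqref{slow} gives
\[
I(y_N)\leq I(y_N')+\int_{k/Q}^{k'/Q}f+o(I(y_N)).
\]
Hence $D_N\ll Q\int_{k/Q}^{B/Q}f$. The weight for $k$ is at least $(B-k')/Q$, which is $\gg w'$ by Lemma \ref{long}.
\end{proof}

\subsection{Functions of index $1$}

Let $P_n^*(\eps)$ be defined like $P_n(\eps)$, using only those $N$ that are short at level $n$.

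\begin{lemma}\label{mono}
If $\beta=1$ and $k$ is non-decreasing, then $P_n^*(\eps)\leq P_n(\eps)\leq4P_n^*(\eps/2)$ for large $n$.
\end{lemma}

\begin{proof}
Since $P_n(\eps)\leq1$, it suffices to show that $P_n^*(\eps/2)\geq1/4$ whenever some $\eps$-critical pair has $N>Q/2$. Put $B'=\lfloor Q/(2q)\rfloor\geq B-1$ and $N'=B'q$. Then $N'$ is short at level $n$, and $k(N')\leq k=o(B')$ by Lemma \ref{long}. Thus $D_{N'}=N'I(1/q)\leq D_N$. Also
\[
\int_{k(N')/Q}^{B'/Q}f\geq\frac12\int_{k/Q}^{B/Q}f .
\]
So every pair $(N',j')$ is $\eps/2$-critical, with weight at least $(B'-k)/Q\geq1/(4q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lightgen}]
Constants may now depend on $K$. By Lemma \ref{mono}, it suffices to show that for each $\eps$ there is an $\eps'$ with $P_n^*(\eps)\ll\pi_n(\eps')$ and $\pi_n(\eps)\ll P_n^*(\eps')$ for large $n$. Write $I=I(1/q)$.

Let $(N,j)$ be $\eps$-critical with $N\leq Q/2$. Then $D_N=NI$ and $N\geq Bq/2$. The choice $t=Bq/Q\leq1$ shows that $q(B-K)/Q\leq\pi_n(\eps/2)$. Next put $s=g(qI)$. By Lemma \ref{weights}, $1/Q\ll G\leq s=o(1/q)$. For $t=q\max(s,2/Q)\asymp qs$ we get
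\[
\int_{1/Q}^{t/q}f\geq\frac t{2q}f\Big(\frac tq\Big)\gg tI .
\]
So $qG\leq\pi_n(\eps')$ for a suitable $\eps'\leq\eps/2$. Hence $P_n^*(\eps)\leq2\pi_n(\eps')$.

Conversely, let $t\leq1$ satisfy $\int_{1/Q}^{t/q}f>\eps tI$. Then $tQ/q>1$ and $f(1/Q)>\eps qI$, and the latter forces $Q/q\to\infty$. Put
\[
B=\max\big(2K,\lfloor tQ/(2q)\rfloor\big)\asymp tQ/q,\qquad N=Bq .
\]
Then $N$ is short at level $n$. Since $B\geq2K$, \eqref{rv} gives
\[
Q\int_{K/Q}^{B/Q}f\gg Q\int_{1/Q}^{4B/Q}f\geq Q\int_{1/Q}^{t/q}f\gg NI=D_N .
\]
So every pair $(N,j)$ is $\eps'$-critical, with weight at least $(B-K)/Q\gg t/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{light}]
Put $\kappa_n=\log q_n$ and $z=Q/(\eps q\kappa_n)$. With $u=tQ/q$, the inequality defining $\pi_n(\eps)$ reads $\log u>u/z$. It has no solution if $z\leq e$. If $z>e$, its solutions form an interval containing $e$, whose right endpoint lies between $z\log z$ and $2z\log z$. Recall that $u\leq Q/q$ and $a_n<Q/q<a_n+2$. So, up to constant factors and a change of $\eps$, the sequence $\pi_n(\eps)$ can be replaced by
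\begin{equation}\label{Xn}
X_n(\eps)=1_{\{a_n>\eps\kappa_n\}}\min\Big(1,\frac{\log(2+a_n/\kappa_n)}{\kappa_n}\Big).
\end{equation}
The three criteria follow. Each implies $\log q_{n+1}\sim\log q_n$, and hence $D_N\sim N\log N$.
\end{proof}

For the metric statements we use classical facts from \cite{IK02}. For almost every $\alpha$ and all large $n$ we have $e^n\leq q_n\leq e^{2n}$ and $a_n\leq n^2$. Given $a_1,\dots,a_{n-1}$, the conditional probability of $a_n>t$ is $\asymp1/t$ for $t\geq1$. Finally, by the Borel--Bernstein theorem, $a_n\geq\phi(n)$ holds infinitely often for almost every $\alpha$ if $\sum1/\phi(n)=\infty$, and for almost no $\alpha$ otherwise.

\begin{proof}[Proof of Corollary \ref{gamma}]
For almost every $\alpha$ we have $yf(y)\asymp f(1/q)/q$ on $[1/Q,1/q]$. So the previous proof leads again to \eqref{Xn}, now with
\[
\kappa_n=\frac{qI(1/q)}{f(1/q)}\asymp n^{1-\gamma}.
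\]
The number $\kappa_n$ is determined by $a_1,\dots,a_{n-1}$. Given these, $X_n(\eps)\in[0,1]$ has conditional expectation $\asymp\kappa_n^{-2}$. By the conditional Borel--Cantelli lemma for bounded non-negative variables \cite[Chapter VII, \S4]{Doo53}, almost surely $\sum X_n(\eps)$ converges if and only if $\sum\kappa_n^{-2}$ does. This happens exactly when $\gamma<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
By Lemma \ref{mono} we need only consider short $N$. By monotonicity of $k$, for each $c>0$ the series in the theorem converges if and only if $\sum_n1/(nk(\lceil e^{cn}\rceil))$ does.

If a short pair is $\eps$-critical, then
\[
Q\,\frac{B-k}k\geq Q\log\frac Bk>\eps N\log q\geq\eps(B-k)q\log q .
\]
So $a_n+2>\eps k(q_n)\log q_n$. In the convergent case, for almost every $\alpha$ and every $\eps$, this happens only finitely often. The uniform law follows.

In the divergent case, for almost every $\alpha$ we have $k(q_n^2)\log q_n\leq a_n\leq n^2$ infinitely often. For large such $n$, the integer $N=2k(q^2)q$ is short at level $n$ and at most $q^2$. Thus $B=2k(q^2)\geq2k(N)$, and
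\[
Q\log\frac B{k(N)}\geq Q\log2>\frac14N\log q .
\]
So $P_n(1/4)>0$ infinitely often, and the uniform law fails.
\end{proof}

\subsection{Functions of index $\beta>1$, and examples}

The examples are modifications of the trimming sequence
\[
k_0(N)=\lceil N/\sqrt{q_m}\,\rceil,\qquad\text{where $m$ is the largest index with }q_m\leq\sqrt N .
\]
Clearly $k_0(N)\to\infty$. If $n$ is large and $q_n\leq N\leq Q_n/\eps$, then $m\leq n$, so $k_0(N)\geq N/\sqrt{q_n}$. Hence, for every $\beta\geq1$, the sequence $k_0$ has no $\eps$-critical pairs at large levels.

\begin{proof}[Proof of Theorem \ref{beta}]
We may assume $k(N)\to\infty$. Criticality requires $Q/(2q)\geq r/q>\eps k$, which gives (ii).

For (i), suppose that $N>Q/2$ is $\eps$-critical at a large level $n$. Then $N'=\lfloor Q/2\rfloor$ is short at level $n$, and $N'>\frac\eps2qk(N')$. So whenever $P_n(\eps)>0$, some short integer is $\eps/2$-critical, and then $P_n(\eps/2)=1$. The three conditions of Theorem \ref{main} therefore all say that, for each $\eps$, only finitely many short integers are $\eps$-critical at their own level. This is the stated condition.

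For (iii), choose increasing levels $n_l$, $l\geq3$, with $a_{n_l}\geq l^4$. Let $\eta_l=l^{-1}$ for all $l$, or $\eta_l=l^{-2}$ for all $l$. Put $N_l=\lfloor(1-\eta_l)Q_{n_l}\rfloor$ and $k(N_l)=l$, and let $k=k_0$ elsewhere. For large $l$ we have $Q_{n_l-1}/\eps<N_l<q_{n_l+1}$, so $N_l$ can be critical only at level $n_l$. It is critical there, since $r/(qk)\geq\eta_la_{n_l}/l\geq l$. Hence $P_{n_l}(\eps)\asymp\eta_l$, and $P_n(\eps)=0$ for all other large $n$. The two choices of $\eta_l$ give the two examples.
\end{proof}

\begin{proof}[Proof of Remark \ref{normrem}]
Choose increasing levels $n_l$ with $a_{n_l}\geq q_{n_l}^2$ and $\sum_l1/\log q_{n_l}<\infty$. Put $N_l=q_{n_l}^2$ and $k(N_l)=1$, and let $k=k_0$ elsewhere. For large $l$, the integer $N_l$ is short at level $n_l$ and can be critical at no other level. Moreover $D_{N_l}=\frac12N_l\log N_l$, and
\[
P_{n_l}(\eps)\leq\frac{N_l}{Q_{n_l}}+\frac1{\log q_{n_l}}\leq\frac2{\log q_{n_l}} .
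\]
The strong law follows from Theorem \ref{main}.
\end{proof}

\end{document}
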